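\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\it Proof. --- }}{\hfill\rule{1.3mm}{2mm}\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{A Short Proof of a Weighted Nash Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bakry, Bolley, Gentil and Maheux proved a weighted Nash inequality for the
measures with density $C_a\exp(-(1+x^2)^{a/2})$, $a>1$, and deduced non-uniform
bounds on their heat kernels. We prove this inequality, for the whole range of
parameters and with the best possible exponent, by one integration by parts, the
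fundamental theorem of calculus and Jensen's inequality. The proof involves no
splitting of the space, no local inequality and no parameter to optimize.
\end{abstract}

\section*{Introduction}

For the Lebesgue measure on the real line, the inequality of J.~Nash~\cite{nash} reads
\begin{equation}\label{nash}
\|f\|_2^{3/2}\le C\,\|f\|_1\,\|f'\|_2^{1/2}.
\end{equation}
It has a familiar two-line proof. If $\|f\|_2=1$, then $h=f^2$ is a probability
density, and
\begin{equation}\label{twolines}
\sup h\le\int|h'|\,dx\le 2\|f'\|_2,
\qquad
\|f\|_1=\int\sqrt h\,dx\ge(\sup h)^{-1/2}.
\end{equation}

Inequalities such as~\eqref{nash} give uniform bounds on the kernel of a Markov
semigroup, see~\cite{davies}. When the kernel is unbounded, one may replace
$\|f\|_1$ by a weighted norm $\|fV\|_1$ and aim at a bound
$p_t(x,y)\le K(t)V(x)V(y)$. This method is due to F.-Y.~Wang~\cite{wang02}, in
the form of super-Poincar\'e inequalities, and to D.~Bakry, F.~Bolley, I.~Gentil
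and P.~Maheux~\cite{bbgm}, in the form of Nash inequalities. The main result
of~\cite{bbgm}, its Theorem~4.10, concerns the probability measure with density
proportional to $\exp(-(1+x^2)^{a/2})$, where $a>1$, and its Dirichlet form $\cE$.
It asserts that for every real $\beta$ there are $C$ and $\lambda\in(0,1)$ such that
\begin{equation}\label{wnash}
\|f\|_2^2\le C\Big[\|fV\|_1^2+\|fV\|_1^{2(1-\lambda)}\,\cE(f,f)^{\lambda}\Big],
\end{equation}
with the weight $V(x)=\exp\big(\frac12(1+x^2)^{a/2}\big)(1+x^2)^{-\beta/2}$.

\medskip

The original proof first treats functions which vanish at the origin, by a tail
estimate on the measure, a splitting along a level set of $f/V$, a second
splitting of the line and an optimization. It then removes the condition $f(0)=0$
by H\"older's inequality with three factors and another asymptotic estimate, at
the price of a larger exponent.

The simplest earlier proof that we know of is that of F.~Bolley, A.~Guillin and
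X.~Wang \cite[Proposition~2 and Corollary~4]{bgw}, which builds on~\cite{cgww}.
They cut the space at a radius $r$. The outer part is controlled by an exponential
Lyapunov function, and the inner part by the Nash inequality on balls, in a
linearized form with a parameter $u$. An error term is then absorbed, and $r$
and $u$ are tuned. The outcome is a family of super-Poincar\'e inequalities, from
which~\eqref{wnash} follows by optimization. Their argument covers much more
general potentials on $\R^n$, and it already gives the exponent obtained below.

\medskip

In this note we show that the argument~\eqref{twolines} proves~\eqref{wnash}
directly, once it is supplemented by a bound on one moment of $h$. This bound has
two uses: it controls the drift term in $h'$, and by Jensen's inequality it
controls the polynomial factor in the weight.

Each of these tools is classical. Integrating by parts against a Lyapunov function
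with bounded gradient is how Cheeger-type inequalities are proved
in~\cite{bbcg,cggr}. Jensen's inequality for the probability density $f^2$ is the
usual route from logarithmic Sobolev to Nash inequalities, see~\cite{bcls,toscani}.
Our contribution is to combine them so that nothing else is needed.

\section{Framework and outline}

Fix $a>1$ and $\beta\in\R$. On the real line we set
$$
T(x)=(1+x^2)^{1/2},\qquad \psi=T^a,\qquad \rho=C_ae^{-\psi},\qquad
V=e^{\psi/2}\,T^{-\beta},
$$
where $C_a$ is such that $d\mu=\rho\,dx$ has mass one. The Dirichlet form is
$$
\cE(f,f)=\int f'^2\,d\mu ,
$$
and its domain consists of the locally absolutely continuous real functions $f$
such that $f$ and $f'$ are in $\cL^2(\mu)$. With $\beta_+=\max(\beta,0)$, our
exponents are
\begin{equation}\label{exponents}
\kappa=\frac12+\frac{\beta_+}{a-1},\qquad
\lambda=\frac{\kappa}{1+\kappa}\in\Big[\frac13,1\Big).
\end{equation}

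The whole proof of~\eqref{wnash} consists of Lemma~\ref{lem} and
Theorem~\ref{main}, and it relies on no result from the papers quoted above. The
rest of section~\ref{sec-nash} shows that $\lambda$ cannot be lowered and adapts
the argument to $\R^n$. In section~\ref{sec-kernel} we recall, for completeness,
how the bounds on the heat kernel follow.

\medskip

\noindent{\bf Notation:} From now on $\|\cdot\|_p$ is the norm of $\cL^p(\mu)$.
The letter $C$ denotes constants depending only on $a$ and $\beta$ unless
otherwise stated, and its value may change from line to line.

\section{The inequality between exponential and Gaussian}\label{sec-nash}

We begin with two bounds on the probability density $f^2\rho$.

\begin{lemma}\label{lem}
Let $f$ be in the domain of $\cE$ with $\|f\|_2=1$. Set $h=f^2\rho$ and
$A=2+2\,\cE(f,f)^{1/2}$. Then
$$
\int T^{a-1}h\,dx\le A\qquad\text{and}\qquad \sup h\le 2aA .
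$$
\end{lemma}

\begin{proof}
We have $h'=k-\psi'h$ with $k=2ff'\rho$, and $\int|k|\,dx\le A-2$ by the
Cauchy-Schwarz inequality. Since $\psi$ is convex, $x\psi'(x)\ge\psi(x)-\psi(0)=T^a-1$,
and dividing by $T\ge1$ gives $T'\psi'\ge T^{a-1}-1$. Also $|T'|\le1$ and
$T''=T^{-3}\le1$. Hence
\begin{equation}\label{key}
(T'h)'=T''h+T'k-T'\psi'h\le 2h+|k|-T^{a-1}h .
\end{equation}
The left-hand side has a nonnegative integral over $[-R,R]$, because $T'h$ has the
sign of $x$. Letting $R\to\infty$ gives the first bound.

Next, $\inf h=0$ since $h$ is integrable, and $|\psi'|\le aT^{a-1}$. Therefore
$$
\sup h\le\int|h'|\,dx\le\int|k|\,dx+a\int T^{a-1}h\,dx\le 2aA ,
$$
which is the second bound.
\end{proof}

The main result now follows from Jensen's inequality.

\begin{theorem}\label{main}
Let $a>1$ and $\beta\in\R$, and let $\lambda\in(0,1)$ be given
by~\eqref{exponents}. There is a constant $C$ such that
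$$
\|f\|_2^2\le C\bigg[\Big(\int|f|V\,d\mu\Big)^2
+\Big(\int|f|V\,d\mu\Big)^{2(1-\lambda)}\cE(f,f)^{\lambda}\bigg]
$$
for every locally absolutely continuous function $f$ with $\cE(f,f)<\infty$.
\end{theorem}

\begin{proof}
As $V$ decreases with $\beta$, we may assume $\beta\ge0$. Replacing $f$ by
$\min(|f|,m)$ and letting $m\to\infty$, we may assume $f\in\cL^2(\mu)$, and then
$\|f\|_2=1$ by homogeneity.

Let $h$ and $A$ be as in Lemma~\ref{lem}. We use the bound on $\sup h$, then
Jensen's inequality for the probability measure $h\,dx$ and the convex
nonincreasing function $u\mapsto u^{-\beta/(a-1)}$:
$$
\frac{\|fV\|_1}{\sqrt{C_a}}=\int\sqrt h\;T^{-\beta}dx
\ge\frac1{\sqrt{2aA}}\int T^{-\beta}h\,dx
\ge\frac1{\sqrt{2aA}}\Big(\int T^{a-1}h\,dx\Big)^{-\frac{\beta}{a-1}}
\ge\frac{A^{-\kappa}}{\sqrt{2a}} .
$$
Since $A^2\le16\max\{1,\cE(f,f)\}$, this gives
$$
1\le C\,\|fV\|_1^2\,\max\{1,\cE(f,f)\}^{\kappa},\qquad C=16^\kappa\,\frac{2a}{C_a}.
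$$
If $\cE(f,f)\le1$ we are done. Otherwise we raise this inequality to the power
$1-\lambda$ and note that $\kappa(1-\lambda)=\lambda$.
\end{proof}

\begin{remark}\rm
For $\beta>0$ we have $\lambda=\frac{a-1+2\beta}{3(a-1)+2\beta}$. This is the
exponent obtained in~\cite[Lemma~4.2]{bbgm} under the condition $f(0)=0$, so
removing that condition costs nothing. The theorem also holds with any
$\lambda'\in(\lambda,1)$, since $u^{\lambda}\le1+u^{\lambda'}$ for $u\ge0$. In
particular it contains the inequality with the exponent
of~\cite[Theorem~4.10]{bbgm}.
\end{remark}

Smaller exponents are excluded.

\begin{proposition}
If~\eqref{wnash} holds with an exponent $\lambda'\in(0,1)$ for all smooth
compactly supported $f$, then $\lambda'\ge\kappa/(1+\kappa)$.
\end{proposition}

\begin{proof}
Fix a smooth function $\chi$ supported in $[0,1]$ with $\int\chi^2dx=1$; constants
may depend on it. For $0<\varepsilon<1$ let
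$$
f(x)=\rho(x)^{-1/2}\chi\Big(\frac{x-R}{\varepsilon}\Big),
$$
where $R=\varepsilon^{-1/(a-1)}$ if $\beta>0$ and $R=0$ otherwise. In both cases
$|\psi'|\le C/\varepsilon$ and $T^{-\beta}\le C\varepsilon^{\kappa-1/2}$ on
$[R,R+\varepsilon]$. Thus
$$
\|f\|_2^2=\varepsilon,\qquad \cE(f,f)\le C\varepsilon^{-1},\qquad
\|fV\|_1^2\le C\varepsilon^{2\kappa+1},
$$
and~\eqref{wnash} gives
$1\le C\big[\varepsilon^{2\kappa}+\varepsilon^{2\kappa-2\lambda'(1+\kappa)}\big]$.
It remains to let $\varepsilon\to0$.
\end{proof}

\begin{remark}\rm
The proof carries over to smooth compactly supported functions on $\R^n$, $n\ge2$,
with $T=(1+|x|^2)^{1/2}$, $\kappa=\frac n2+\frac{\beta_+}{a-1}$ and constants
depending also on $n$. Since $\Delta T\le n$, the computation~\eqref{key} for
$\mathrm{div}(h\nabla T)$ gives, as before,
$$
\int T^{a-1}h\,dx\le A,\qquad \int|\nabla h|\,dx\le2aA,\qquad
\text{with } A=n+1+2\,\cE(f,f)^{1/2}.
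$$
The bound on $\sup h$ is replaced by the Sobolev inequality
$\big(\int h^{\frac n{n-1}}dx\big)^{\frac{n-1}n}\le C\int|\nabla h|\,dx$. For
$\beta\ge0$ the function $(u,v)\mapsto u^{-(n-1)/2}v^{-\beta/(a-1)}$ is convex on
$(0,\infty)^2$, so Jensen's inequality for $h\,dx$ yields
$$
\int\sqrt h\;T^{-\beta}dx\ge\Big(\int h^{\frac n{n-1}}dx\Big)^{-\frac{n-1}2}
\Big(\int T^{a-1}h\,dx\Big)^{-\frac\beta{a-1}}\ge C^{-1}A^{-\kappa}.
$$
The end of the proof is unchanged.
\end{remark}

\section{Non-uniform bounds on the kernel}\label{sec-kernel}

We return to the real line. Let $(P_t)_{t\ge0}$ be the symmetric Markov semigroup
associated with $\cE$. Its generator is $Lf=f''-\psi'f'$, and it is the transition
semigroup of the diffusion $dX_t=\sqrt2\,dB_t-\psi'(X_t)\,dt$, which does not
explode since $x\psi'(x)\ge0$.

The following statement is~\cite[Corollary~4.12]{bbgm}, with the power of $t$
found in~\cite[Theorem~5]{bgw}. Its deduction from Theorem~\ref{main} is Nash's
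argument, as adapted to weights in~\cite{wang02,bbgm}, and we claim no novelty for it.

\begin{corollary}
Let $a>1$ and $\beta\in\R$. For every $t>0$ the operator $P_t$ has a density $p_t$
with respect to $\mu$, and almost everywhere
$$
p_t(x,y)\le C\,t^{-\kappa}e^{Ct}\,V(x)V(y).
$$
Moreover $P_t$ is Hilbert-Schmidt and $-L$ has a discrete spectrum $(\sigma_j)$.
For every $\delta>\frac a{2(a-1)}$ there is $C=C(a,\delta)$ such that
$\sum_je^{-\sigma_jt}\le Ct^{-\delta}e^{Ct}$ for all $t>0$.
\end{corollary}

\begin{proof}
A direct computation gives
$$
\frac{LV}V=\frac{(T^{-\beta})''}{T^{-\beta}}+\frac{\psi''}2-\frac{\psi'^2}4 .
$$
The first term is bounded, while $\psi''=O(T^{a-2})$ and $\psi'^2\sim a^2T^{2a-2}$
at infinity. So $LV\le cV$ for some $c\ge0$. By It\^o's formula, $e^{-ct}V(X_t)$ is
a positive local supermartingale, whence $P_tV\le e^{ct}V$. By symmetry it follows
that $\|VP_tf\|_1\le e^{ct}\|fV\|_1$.

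Fix $t>0$ and $f\in\cL^2(\mu)$ with $e^{ct}\|fV\|_1=1$. The function
$z(s)=\|P_sf\|_2^2$ has derivative $-2\,\cE(P_sf,P_sf)\le0$, so
Theorem~\ref{main} gives
$$
z\le C_1\big[1+(-z')^\lambda\big]\qquad\text{on }(0,t]
$$
for some $C_1=C_1(a,\beta)$. If $z(t)>2C_1$, then $-z'\ge(z/2C_1)^{1+1/\kappa}$ on
$(0,t]$. This means that $(z^{-1/\kappa})'\ge1/C$, so that $z(t)\le Ct^{-\kappa}$.
In both cases $z(t)\le C(1+t^{-\kappa})$, and by homogeneity
$$
\|P_tf\|_2^2\le K(t)\,\|fV\|_1^2,\qquad K(t)=Ct^{-\kappa}e^{Ct},
$$
for all $f\in\cL^2(\mu)$.

By duality, $g\mapsto V^{-1}P_tg$ maps $\cL^2(\mu)$ into $\cL^\infty(\mu)$ with norm
at most $K(t)^{1/2}$. By the Dunford-Pettis theorem, a bounded operator $S$ between
these spaces has a kernel $q$ with $\|q(x,\cdot)\|_2\le\|S\|$ for almost every $x$.
Hence $P_t$ has a density satisfying
\begin{equation}\label{rows}
\int p_t(x,y)^2\,d\mu(y)\le K(t)V(x)^2 .
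\end{equation}
The Chapman-Kolmogorov equation and the Cauchy-Schwarz inequality now give the bound
$p_{2t}(x,y)\le K(t)V(x)V(y)$.

Finally, given $\delta>\frac a{2(a-1)}$, choose $\beta$ such that $\kappa=\delta$.
Then $\beta>1/2$, so $V\in\cL^2(\mu)$. Integrating~\eqref{rows} shows that $P_t$ is
Hilbert-Schmidt, with $\sum_je^{-2\sigma_jt}\le K(t)\|V\|_2^2$.
\end{proof}

\end{document}
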